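\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tU}{\widetilde U}
\newcommand{\tF}{\widetilde F}
\newcommand{\td}{\widetilde\delta}
\newcommand{\nd}{\nu^{\mathrm{dual}}}
\newcommand{\Kl}{\mathcal K_{\mathrm{loc}}}
\newcommand{\Kb}{\overline{\mathcal K}_{\mathrm{loc}}}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}

\begin{document}

\title{A short proof of admissibility and primal--dual consistency\\
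for forward recursive aggregator systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Bensaid, Matoussi and
Zariphopoulou on the admissibility and primal--dual consistency of forward
recursive utilities in It\^o-diffusion markets. The marginal utility induces a
one-to-one map on It\^o coefficients, and a first-order condition in the wealth
variable identifies the image of the optimal ones. This yields at once the
existence, uniqueness and admissibility of the optimal wealth. We then read the
dual results off the primal expansion. The original bounds on consumption, on
relative risk tolerance and on the traded part of the forward volatility turn
out to be unnecessary. As an application, we recover the separable forward
Epstein--Zin class.
\end{abstract}

\section{Introduction}\label{sec:1}

This paper concerns the verification theory of forward recursive utilities. We
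give a shorter proof, under weaker hypotheses, of the main general result of
\citet{BMZ}, henceforth BMZ. This is the theorem \emph{Admissibility and
primal--dual consistency} in their Section~3.6.\footnote{It is Theorem~3.12 of
the preprint, and carries the label \texttt{thm:3-14} in the source file.}

Recursive utilities, developed by \citet{EZ} in discrete time and by
\citet{DE} in continuous time, let the value of current consumption depend on
the continuation utility. Forward performance criteria are propagated from an
initial datum and solve an SPDE of Hamilton--Jacobi--Bellman (HJB) type
\citep[see][]{MZ}. BMZ combine the two notions. They seek random fields
$U(t,x)$ and $F(t,c,u)$ such that
\[
U(t,X_t)+\int_0^tF\bigl(s,c_s,U(s,X_s)\bigr)\,ds,\qquad t\ge0,
\]
is a local supermartingale along admissible policies and a local martingale
along an optimal one.

The HJB SPDE provides candidate feedback controls, but the resulting wealth
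equation need not have Lipschitz coefficients. For time-additive criteria,
\citet{EKM} and \citet{EKHM} deal with this by first solving the equation of
the marginal utility $D_t=U_x(t,X_t)$ and then returning to the wealth through
the inverse $I(t,\cdot)$ of $U_x(t,\cdot)$. BMZ extend this construction to the
recursive setting, and theirs is the only proof of that extension known to us.
For uniqueness, they differentiate the HJB drift explicitly and expand
$U_x(t,X_t)$. For existence, they compute the characteristics of $I$ and expand
$I(t,D_t)$. Admissibility is estimated from additional bounds, and duality
requires further It\^o--Ventzel expansions for the conjugate field $\tU$.

We keep the change of variable $D=U_x(\cdot,X)$ and replace these computations
by three observations.

\smallskip
i) With the controls frozen at their optimal values for wealth $x$, the
Hamiltonian is maximal at $x$ \emph{as a function of wealth}. Its first-order
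condition gives the drift of the marginal utility.

ii) The map from the It\^o coefficients of $X$ to those of $U_x(\cdot,X)$ is
one-to-one. The wealth equation and the marginal equation are therefore
\emph{equivalent}. About $I(\cdot,D)$ we only need to know that it is an It\^o
process, and this fact also gives admissibility.

iii) Along $X=I(\cdot,Y)$ we have $\tU(\cdot,Y)=U(\cdot,X)-XY$. The primal
expansion and the product rule thus give one formula that contains both the
dual SPDE and dual consistency.
\smallskip

The device in i) is the classical link between dynamic programming and the
maximum principle; see \citet[Chapter~5]{YZ} and, for that link in recursive
problems with random coefficients, \citet{DMZ}. For constant $Y$, the
computation in iii) goes back to \citet{EKM}. The Lipschitz bounds for the
marginal equation, the completion of the square in the Hamiltonian and the
argument for the Fenchel equalities are taken from BMZ and are written out
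here. Our contribution is to combine i) with ii), to run iii) along an
arbitrary state price density, and to remove the hypotheses that thereby become
superfluous. We use no result of BMZ. The only quoted tools are the
It\^o--Ventzel calculus and the existence theorem for Lipschitz SDEs.

\medskip
\noindent\textbf{Organization of the paper.} Section~\ref{sec:2} describes the
market and the forward recursive HJB SPDE. Section~\ref{sec:3} introduces the
dual objects and states the results, and Section~\ref{sec:4} applies them to
Epstein--Zin aggregators. Appendix~\ref{app:A} states the quoted tools, and
Appendix~\ref{app:B} contains the complete proof of the theorem.

\section{Forward recursive aggregator systems}\label{sec:2}

Let $W$ be a $d$-dimensional Brownian motion with its augmented filtration. We
write a.e.\ for $dt\otimes d\mathbb P$-almost everywhere and identify
integrands that agree a.e. In statements about random fields, the exceptional
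set does not depend on the state variable. A process is \emph{locally
integrable} if, almost surely, it is integrable on every interval $[0,T]$.

An \emph{It\^o process with coefficients $(a,v)$} is a process
$dX_t=a_t\,dt+v_t^\top dW_t$, $t\ge0$, with $a,v$ progressively measurable and
$|a|+|v|^2$ locally integrable. Its coefficients are unique a.e. A
\emph{solution} of an SDE is an It\^o process with the prescribed coefficients.
In particular, solutions are strong and are defined for all $t\ge0$.

The market is given by a predictable volatility matrix
$\sigma_t\in\mathbb R^{n\times d}$ of full row rank and a predictable market
price of risk $\theta_t\in\operatorname{Im}\sigma_t^\top$, with $|\theta|^2$
locally integrable. Let $P_t$ be the orthogonal projection onto
$\operatorname{Im}\sigma_t^\top$ and let $Q_t=\mathrm{Id}-P_t$. Portfolio
proportions $\pi$ and a consumption rate $c$ generate the wealth
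\begin{equation}\label{eq:wealth}
dX_t=X_t\,\pi_t^\top\sigma_t\,(dW_t+\theta_t\,dt)-c_t\,dt,\qquad X_0=x>0.
\end{equation}

\begin{definition}\label{def:adm}
A progressively measurable pair $(\pi,c)$ is \emph{admissible} if $c>0$ a.e.,
$c+|\sigma^\top\pi|^2$ is locally integrable, and the solution of
\eqref{eq:wealth}, which is unique by linearity, is strictly positive.
\end{definition}

\subsection{Normalized systems and consistency}

The next assumption is in force throughout. It gathers Definition~2.2,
Assumptions~2.9 and~3.2 and the nondegeneracy condition of BMZ. The classes
$\Kl^{m,\varepsilon}$ are defined in Appendix~\ref{app:A}.

\begin{assumption}\label{asm:standing}
Let $\mathcal U$ be an open interval and let $\varepsilon\in(0,1]$.

i) The $\mathcal U$-valued field $U(t,x)$, $x>0$, is a
$\Kl^{2,\varepsilon}$-semimartingale, with
$dU(t,x)=b(t,x)\,dt+\delta(t,x)^\top dW_t$. Almost surely, for every $t$, the
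map $U(t,\cdot)$ is locally of class $C^{3,\varepsilon}$, with $U_x>0>U_{xx}$,
$U_x(t,0+)=\infty$ and $U_x(t,\infty)=0$.

ii) The inverse $I(t,\cdot)$ of $U_x(t,\cdot)$ is a
$\Kl^{2,\varepsilon}$-semimartingale.

iii) The field $F(t,c,u)$, $c>0$, $u\in\mathcal U$, is progressively
measurable. For a.e.\ $(t,\omega)$, it is $C^1$ in $(c,u)$, strictly increasing
and strictly concave in $c$, with $F_c(t,0+,u)=\infty$ and $F_c(t,\infty,u)=0$.
\end{assumption}

\begin{definition}\label{def:cons}
For an admissible pair such that $F(t,c_t,U(t,X_t))$ is locally integrable, set
\[
V^{\pi,c}_t=U(t,X_t)+\int_0^tF\bigl(s,c_s,U(s,X_s)\bigr)\,ds.
\]
The system $(U,F)$ is \emph{consistent} if $V^{\pi,c}$ is a local
supermartingale for all such pairs and a local martingale for at least one. A
pair of the latter kind is called \emph{optimal}.
\end{definition}

\subsection{The forward recursive HJB SPDE}

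Let $\tF(t,y,u)=\sup_{c>0}\bigl(F(t,c,u)-yc\bigr)$. For $(y,u)=(U_x,U)(t,x)$,
the supremum is attained at the unique root $c^\star(t,x)$ of
$F_c(t,c,U)=U_x$. The field $c^\star$ is progressively measurable, because
$\{c^\star<r\}=\{F_c(t,r,U)<U_x\}$. With all fields evaluated at $(t,x)$, we
define
\begin{equation}\label{eq:feedback}
\sigma^\star=-\frac{U_x\theta_t+P_t\delta_x}{U_{xx}},\qquad
\mu^\star=\theta_t^\top\sigma^\star-c^\star,\qquad
\alpha^\star=-F_u(t,c^\star,U).
\end{equation}
Since $\sigma^\star\in\operatorname{Im}P_t$, the equation
$x\sigma_t^\top\pi^\star=\sigma^\star$ determines a unique feedback portfolio
$\pi^\star(t,x)$. The field $U$ solves the \emph{forward recursive HJB SPDE}
if, a.e.\ and for all $x>0$,
\begin{equation}\label{eq:HJB}
b=\tfrac12U_{xx}|\sigma^\star|^2-\tF(t,U_x,U).
\end{equation}
Under the feedback controls $(\pi^\star,c^\star)$, equation \eqref{eq:wealth}
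becomes
\begin{equation}\label{eq:X}
dX_t=\mu^\star(t,X_t)\,dt+\sigma^\star(t,X_t)^\top dW_t.
\end{equation}

\section{Duality and admissibility}\label{sec:3}

\subsection{State price densities and the conjugate field}

A \emph{dual control} is a predictable process $\nu_t\in\operatorname{Im}Q_t$
with $|\nu|^2$ locally integrable. We denote by $\mathcal Y$ the family of
solutions of
\begin{equation}\label{eq:SPD}
dY^\nu_t=Y^\nu_t(\nu_t-\theta_t)^\top dW_t,\qquad Y_0^\nu>0.
\end{equation}
These are state price densities: by the product rule,
$XY^\nu+\int_0^\cdot Y_s^\nu c_s\,ds$ has zero drift for every admissible pair.

The conjugate of $U$ is
$\tU(t,y)=\sup_{x>0}(U(t,x)-xy)=U(t,I(t,y))-yI(t,y)$. We set
$\hat u(t,y)=U(t,I(t,y))$ and $\td(t,y)=\delta(t,I(t,y))$. The inverse function
theorem gives, at $x=I(t,y)$,
\begin{equation}\label{eq:conj}
\tU_y=-I,\qquad \tU_{yy}=-I_y=-\frac1{U_{xx}},\qquad
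\td_y=\frac{\delta_x}{U_{xx}}.
\end{equation}
The \emph{dual HJB SPDE} and the dual feedback control are
\begin{gather}
d\tU=\Bigl(-\tF(t,y,\hat u)-\tfrac12y^2\tU_{yy}|\theta_t|^2
+y\,\theta_t^\top\td_y+\frac{|Q_t\td_y|^2}{2\tU_{yy}}\Bigr)dt+\td^\top dW_t,
\label{eq:dualHJB}\\
\nd_t(y)=-\frac{Q_t\td_y(t,y)}{y\,\tU_{yy}(t,y)}
=\frac{Q_t\delta_x(t,I(t,y))}{y}.\notag
\end{gather}

\begin{definition}\label{def:dual}
For a dual control such that $\tF(t,Y^\nu_t,\hat u(t,Y^\nu_t))$ is locally
integrable, set
\[
\mathcal Z^\nu_t=\tU(t,Y^\nu_t)
+\int_0^t\tF\bigl(s,Y^\nu_s,\hat u(s,Y^\nu_s)\bigr)\,ds.
\]
The pair $(\tU,\tF)$ is \emph{dual consistent on $\mathcal Y$} if
$\mathcal Z^\nu$ is a local submartingale for all such controls and a local
martingale for at least one.
\end{definition}

We also need the variational transforms that BMZ adapt from \citet{MX},
\[
\widehat F(t,c,\alpha)=\inf_{u\in\mathcal U}\bigl(F(t,c,u)+\alpha u\bigr),
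\qquad
G(t,y,\alpha)=\sup_{c>0}\bigl(\widehat F(t,c,\alpha)-yc\bigr).
\]

\subsection{Equivalence of the wealth and marginal equations}

The \emph{deflated dual SDE} is
\begin{equation}\label{eq:D}
dD_t=\mu^D(t,D_t)\,dt+\sigma^D(t,D_t)^\top dW_t,
\end{equation}
where $\mu^D(t,y)=y\,\alpha^\star(t,I(t,y))$ and
$\sigma^D(t,y)=y\,(\nd_t(y)-\theta_t)$. From \eqref{eq:feedback},
\begin{equation}\label{eq:vol}
\sigma^D(t,U_x)=Q_t\delta_x-U_x\theta_t=\delta_x+U_{xx}\sigma^\star.
\end{equation}
The following result is the core of the argument. It requires no bounds on the
model inputs.

\begin{proposition}[Equivalence]\label{prop:equiv}
Let $U$ solve \eqref{eq:HJB}, and let $X$ and $D$ be strictly positive
processes with $D_t=U_x(t,X_t)$, $t\ge0$. Then $X$ solves \eqref{eq:X} if and
only if $D$ solves \eqref{eq:D}.
\end{proposition}

\begin{proof}
See Appendix~\ref{app:B}.
\end{proof}

\subsection{Bounds on the model inputs and the main theorem}

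\begin{assumption}\label{asm:bounds}
There are nonnegative adapted processes $k$ and $\ell$, with $k+\ell^2$ locally
integrable, such that a.e.\ the map $\alpha^\star(t,\cdot)$ is $C^1$ and, for
all $x>0$,
\[
|Q_t\delta_x|\le\ell_t\,U_x,\qquad
|Q_t\delta_{xx}|\le\ell_t\,|U_{xx}|,\qquad
|\alpha^\star|+\Bigl|\frac{U_x}{U_{xx}}\,\alpha^\star_x\Bigr|\le k_t.
\]
\end{assumption}

\begin{theorem}[Admissibility and primal--dual consistency]\label{thm:main}
Let Assumptions~\ref{asm:standing} and~\ref{asm:bounds} hold, and let $U$ solve
\eqref{eq:HJB}.
\begin{itemize}
\item[\rm(1)] \emph{The two solution families.} For every $y>0$, equation
\eqref{eq:D} has a unique strictly positive solution $D^\star(y)$ starting from
$y$. For every $x>0$,
\[
X^\star_t(x)=I\bigl(t,D^\star_t(U_x(0,x))\bigr),\qquad t\ge0,
\]
is the unique strictly positive solution of \eqref{eq:X} starting from $x$.
Thus $U_x(t,X^\star_t(x))=D^\star_t(U_x(0,x))$. Both families are nondecreasing
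in their initial values.

\item[\rm(2)] \emph{Primal consistency.} The pair
$\pi^\star_t=\pi^\star(t,X^\star_t)$, $c^\star_t=c^\star(t,X^\star_t)$ is
admissible and optimal, and $(U,F)$ is consistent. With
$\alpha^\star_t=\alpha^\star(t,X^\star_t)$ and
$\kappa^\star_t=\exp(-\int_0^t\alpha^\star_s\,ds)$, the process
$Y^\star=\kappa^\star U_x(\cdot,X^\star)$ belongs to $\mathcal Y$.

\item[\rm(3)] \emph{Dual consistency.} The field $\tU$ solves
\eqref{eq:dualHJB}. For every $y>0$, the equation
\begin{equation}\label{eq:Y}
dY_t=Y_t\bigl(\nd_t(Y_t)-\theta_t\bigr)^\top dW_t,\qquad Y_0=y,
\end{equation}
has a unique strictly positive solution, and $\nd(Y)$ is a dual control. The
pair $(\tU,\tF)$ is dual consistent on $\mathcal Y$, and $\mathcal Z^\nu$ is a
local martingale for this control.

\item[\rm(4)] \emph{Fenchel equalities.} Suppose also that $F$ is a.e.\ convex
in $u$. Then $D_t=Y^\star_t/\kappa^\star_t$ satisfies
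\[
D_t=U_x(t,X^\star_t),\quad t\ge0,\qquad\text{and}\qquad
\widehat F(t,c^\star_t,\alpha^\star_t)-D_tc^\star_t=G(t,D_t,\alpha^\star_t)
\quad\text{a.e.}
\]
\end{itemize}
\end{theorem}

\begin{proof}
See Appendix~\ref{app:B}.
\end{proof}

\begin{remark}[Comparison of hypotheses]
Conditions (A1) and (A3) of BMZ imply Assumption~\ref{asm:bounds}, with $k=K^0$
and $\ell=\max(K^1,K^2)$ in their notation. Hence Theorem~\ref{thm:main}
contains all four parts of their theorem. We do not use their bound on
$P_t\delta_x$, their requirement $\alpha^\star\in\mathcal A^{\mathrm{disc}}$ in
part~(4), or their condition (A2), which bounds $c^\star/x$ and
$|U_x/(xU_{xx})|$ uniformly in $x$.
\end{remark}

\begin{remark}[An example outside (A2)]
Take $\theta=0$ and $U(t,x)=e^{-t}u_0(x)$, with $u_0'(x)=1/\log(1+x)$. Let
$r(x)=(1+x)\log(1+x)$ and $F(t,c,u)=e^{-t}f_0(c)$, where
$f_0(r(x))=u_0(x)+1+x$. Then $f_0'(r(x))=u_0'(x)$, so that $c^\star=r(x)$ and
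$\tF(t,U_x,U)=U=-b$. Thus \eqref{eq:HJB} and both assumptions hold, with
$k=\ell=0$. Both bounds in (A2) fail, since $c^\star=-U_x/U_{xx}=r(x)$ and
$r(x)/x$ is unbounded.
\end{remark}

\section{Forward Epstein--Zin recursive aggregator systems}\label{sec:4}

We illustrate the theorem with the separable class of BMZ (their Theorem~4.4).
Let $\gamma,\eta\in(0,\infty)\setminus\{1\}$ and
$\lambda=(1-\gamma)/(1-1/\eta)$. On $\mathcal U=\{u:(1-\gamma)u>0\}$, consider
\[
U(t,x)=\Phi_t\frac{x^{1-\gamma}}{1-\gamma},\qquad
F(t,c,u)=\frac{\Psi_t}{1-1/\eta}
\Bigl(c^{1-1/\eta}\bigl((1-\gamma)u\bigr)^{1-1/\lambda}-(1-\gamma)u\Bigr).
\]
Here $\Psi>0$ is progressively measurable and locally integrable, and $\Phi>0$
is an It\^o process with coefficients $(\Phi b^\Phi,\Phi\delta^\Phi)$. We set
$\check c=\Psi^\eta\Phi^{-\eta/\lambda}$.

\begin{corollary}
The field $U$ solves \eqref{eq:HJB} if and only if
\begin{equation}\label{eq:EZ}
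b^\Phi=\lambda\Psi-\frac\lambda\eta\,\check c
-\frac{1-\gamma}{2\gamma}\,|\theta+P\delta^\Phi|^2\qquad\text{a.e.}
\end{equation}
In that case Theorem~\ref{thm:main} applies, and the optimal controls are
$\pi^\star=\gamma^{-1}(\sigma\sigma^\top)^{-1}\sigma(\theta+\delta^\Phi)$ and
$c^\star=\check c\,X^\star$.
\end{corollary}

\begin{proof}
Assumption~\ref{asm:standing} holds, with $I(t,y)=(\Phi_t/y)^{1/\gamma}$,
$b=Ub^\Phi$ and $\delta=U\delta^\Phi$. Solving $F_c=U_x$ gives
$c^\star=\check c\,x$, and substitution yields
\[
\sigma^\star=\frac x\gamma(\theta+P\delta^\Phi),\qquad
\tF(t,U_x,U)=\Bigl(\frac\lambda\eta\,\check c-\lambda\Psi\Bigr)U,\qquad
\alpha^\star=\lambda\Psi-(\lambda-1)\check c.
\]
Dividing \eqref{eq:HJB} by $U$ gives \eqref{eq:EZ}. If \eqref{eq:EZ} holds,
then $\check c$ is locally integrable because all the other terms are. Since
$\alpha^\star$ does not depend on $x$, Assumption~\ref{asm:bounds} holds with
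$k=|\alpha^\star|$ and $\ell=|\delta^\Phi|$.
\end{proof}

\appendix

\section{Regular random fields and quoted results}\label{app:A}

A progressively measurable field on $(0,\infty)$ belongs to
$\Kl^{m,\varepsilon}$ if its $C^{m,\varepsilon}$ norm on each compact set is
locally integrable in time. It belongs to $\Kb^{m,\varepsilon}$ if the square
of that norm is locally integrable. A field
$d\Gamma(t,x)=g(t,x)\,dt+h(t,x)^\top dW_t$ is a
\emph{$\Kl^{m,\varepsilon}$-semimartingale} if $\Gamma(0,\cdot)$ is locally
$C^{m,\varepsilon}$ and its finite variation and martingale parts belong to
these two classes, respectively.

We use three standard facts. The first two are from
\citet[Sections~3.1 and~3.3]{Kunita}, in the form given by
\citet[Theorem~A.1]{LSZ}. The third is a special case of
\citet[Theorem~3.1.1]{PR}.

\begin{itemize}
\item[(R1)] \emph{Differentiation.} Let $\Gamma$ be a
$\Kl^{2,\varepsilon}$-semimartingale and let $0<\varepsilon'<\varepsilon$. Then
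$(g,h)\in\Kl^{2,\varepsilon'}\times\Kb^{2,\varepsilon'}$, and $\Gamma_x$ is a
$\Kl^{1,\varepsilon'}$-semimartingale with characteristics $(g_x,h_x)$.

\item[(R2)] \emph{It\^o--Ventzel formula.} Let $\Gamma$ be a $C^2$-regular
$\Kl^{1,\varepsilon}$-semimartingale, and let $X>0$ be an It\^o process with
coefficients $(a,v)$. Then $\Gamma(\cdot,X)$ is an It\^o process with
coefficients
\[
\bigl(g+a\Gamma_x+\tfrac12|v|^2\Gamma_{xx}+v^\top h_x,\ \ h+\Gamma_xv\bigr),
\]
the fields being evaluated at $(t,X_t)$.

\item[(R3)] \emph{Lipschitz SDEs.} Consider an SDE on $\mathbb R$ whose
progressively measurable drift and diffusion coefficients vanish at $0$ and are
Lipschitz, with adapted constants $k_t$ and $k'_t$. If $k+(k')^2$ is locally
integrable, there is a unique solution for each initial value.
\end{itemize}
By Assumption~\ref{asm:standing} and (R1), we may apply (R2) to $U$, $U_x$ and
$I$.

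\section{Proofs of the admissibility and duality results}\label{app:B}

We omit the time argument when no confusion can arise. For
$(a,v)\in\mathbb R\times\mathbb R^d$, set
\[
\mathcal L(x;a,v)=b+aU_x+\tfrac12|v|^2U_{xx}+v^\top\delta_x,
\]
and let $\mathcal L_x$ be its derivative in $x$ with $(a,v)$ held fixed. If
$X>0$ is an It\^o process with coefficients $(a,v)$, then (R1) and (R2) give
\begin{align}
dU(t,X_t)&=\mathcal L(X;a,v)\,dt+(\delta+U_xv)^\top dW_t,\label{eq:IV0}\\
dU_x(t,X_t)&=\mathcal L_x(X;a,v)\,dt+(\delta_x+U_{xx}v)^\top dW_t.
\label{eq:IV1}
\end{align}
For $c>0$ and $v\in\operatorname{Im}P_t$, the Hamiltonian is
$H(x;c,v)=\mathcal L(x;\theta^\top v-c,v)+F(c,U(x))$. Since
$v^\top(U_x\theta+\delta_x)=-U_{xx}\,v^\top\sigma^\star$, equation
\eqref{eq:HJB} gives, a.e.\ and for all $x>0$,
\begin{equation}\label{eq:H}
H(x;c,v)=\tfrac12U_{xx}|v-\sigma^\star|^2
+\bigl[F(c,U)-cU_x-\tF(U_x,U)\bigr]\le0,
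\end{equation}
with equality at $(c,v)=(c^\star(x),\sigma^\star(x))$.

\begin{proof}[Proof of Proposition~\ref{prop:equiv}]
We study the map on coefficients that appears in \eqref{eq:IV1},
\[
T_{t,x}(a,v)=\bigl(\mathcal L_x(x;a,v),\ \delta_x+U_{xx}v\bigr).
\]

\step{Step 1. The image of the optimal coefficients.}
Fix $(t,\omega)$ outside the exceptional set, and fix $x>0$. By \eqref{eq:H},
the differentiable function $z\mapsto H(z;c^\star(x),\sigma^\star(x))$ is
nonpositive and vanishes at $z=x$. Its derivative at $x$ is therefore zero,
that is,
\[
\mathcal L_x(x;\mu^\star,\sigma^\star)=-F_u(c^\star,U)\,U_x=\mu^D(U_x).
\]
Together with \eqref{eq:vol}, this says that
\begin{equation}\label{eq:T}
T_{t,x}\bigl(\mu^\star(x),\sigma^\star(x)\bigr)
=\bigl(\mu^D(y),\sigma^D(y)\bigr),\qquad y=U_x(t,x).
\end{equation}

\step{Step 2. Injectivity.}
The map $T_{t,x}$ is one-to-one. Indeed, $U_{xx}\ne0$, so its second component
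determines $v$. Its first component, which is $aU_{xx}$ plus terms free of $a$,
then determines $a$.

If one of $X=I(\cdot,D)$ and $D=U_x(\cdot,X)$ is an It\^o process, then so is
the other, by (R2). By \eqref{eq:IV1}, the coefficients of $D$ are the image
under $T_{t,X_t}$ of those of $X$. By \eqref{eq:T} and injectivity, the former
equal $(\mu^D,\sigma^D)(t,D_t)$ a.e.\ if and only if the latter equal
$(\mu^\star,\sigma^\star)(t,X_t)$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We take the assertions in order.

\step{Step 1. The two solution families.}
By Assumption~\ref{asm:bounds} and $I_y=1/U_{xx}$, we have, at $x=I(t,y)$,
\begin{alignat*}{2}
|\mu^D|&\le ky,&\qquad
|\mu^D_y|&=|\alpha^\star+U_x\alpha^\star_x/U_{xx}|\le k,\\
|\sigma^D|&\le(\ell+|\theta|)\,y,&\qquad
|\sigma^D_y|&=|Q\delta_{xx}/U_{xx}-\theta|\le\ell+|\theta|.
\end{alignat*}
Extended by zero to $y\le0$, the coefficients satisfy (R3), so \eqref{eq:D} has
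a unique solution for each initial value. The difference $\Delta$ of two
solutions satisfies $d\Delta=\Delta\,(p\,dt+q^\top dW)$, where the difference
quotients obey $|p|\le k$ and $|q|\le\ell+|\theta|$. Hence $\Delta$ is
$\Delta_0$ times a strictly positive exponential. This proves monotonicity in
the initial value\footnote{The exponentials are bounded in probability on
$[0,T]$, uniformly in the initial values. So
$\sup\{D^\star_t(y'):y'\in\mathbb Q,\ 0<y'<y\}$ is a version of $D^\star(y)$
that is monotone in all $y$ simultaneously.} and, by comparison with the zero
solution, strict positivity. The same argument applies to \eqref{eq:Y}, which
is \eqref{eq:D} without the drift.

Proposition~\ref{prop:equiv} transfers existence and uniqueness to
\eqref{eq:X}. Since $U_x(0,\cdot)$ and $I(t,\cdot)$ are decreasing,
$X^\star(x)$ is nondecreasing in $x$. This proves~(1).

\step{Step 2. Primal consistency.}
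The process $X^\star$ is a strictly positive It\^o process with coefficients
$(\mu^\star,\sigma^\star)(t,X^\star_t)$. Therefore,
\[
c^\star=\theta^\top\sigma^\star-\mu^\star\qquad\text{and}\qquad
|\sigma^\top\pi^\star|^2=|\sigma^\star|^2/(X^\star)^2
\]
are locally integrable along it, and the feedback pair is admissible.

By \eqref{eq:IV0} and \eqref{eq:H}, every $V^{\pi,c}$ in
Definition~\ref{def:cons} has drift $H(X;c,X\sigma^\top\pi)\le0$, so it is a
local supermartingale. Along the feedback pair $H=0$. Then
$-F(c^\star,U(\cdot,X^\star))$ is the drift of the It\^o process
$U(\cdot,X^\star)$. Hence it is locally integrable, and
$V^{\pi^\star,c^\star}$ is a local martingale.

Finally, let $D=U_x(\cdot,X^\star)$. Since $|\alpha^\star|\le k$, the factor
$\kappa^\star$ is well defined, and it cancels the drift $\alpha^\star D$ in
\eqref{eq:D}. Thus $Y^\star=\kappa^\star D$ solves \eqref{eq:SPD} with
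$\nu=\nd(D)$. This is a dual control, because $|\nd|\le\ell$. This proves~(2).

\step{Step 3. Dual consistency.}
Let $Y>0$ be any It\^o process with coefficients $(0,w)$. By (R2),
$X=I(\cdot,Y)$ is an It\^o process, with some coefficients $(a,v)$. Since
$Y=U_x(\cdot,X)$, equation \eqref{eq:IV1} gives
\begin{equation}\label{eq:w}
w=\delta_x+U_{xx}v.
\end{equation}
By \eqref{eq:IV0} and the product rule, $\tU(\cdot,Y)=U(\cdot,X)-XY$ has drift
$\mathcal L(X;a,v)-aY-v^\top w=b-\frac12U_{xx}|v|^2$. Inserting
\eqref{eq:HJB}, we obtain
\begin{equation}\label{eq:dual}
d\tU(t,Y_t)=\Bigl(\frac{|v|^2-|\sigma^\star|^2}{2\tU_{yy}}
-\tF(t,Y_t,\hat u)\Bigr)dt+(\td-Xw)^\top dW_t,
\end{equation}
where primal fields are evaluated at $X_t$ and dual fields at $Y_t$.

First take $Y\equiv y$, so that $w=0$. By \eqref{eq:w}, \eqref{eq:feedback} and
\eqref{eq:conj}, we have $v=-\td_y$ and $\sigma^\star=y\tU_{yy}\theta-P\td_y$.
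Hence
\[
|v|^2-|\sigma^\star|^2
=|Q\td_y|^2-y^2\tU_{yy}^2|\theta|^2+2y\tU_{yy}\,\theta^\top\td_y,
\]
and \eqref{eq:dual} is the dual SPDE \eqref{eq:dualHJB}.

Next take $Y=Y^\nu$, so that $w=Y(\nu-\theta)$. Subtracting \eqref{eq:vol} from
\eqref{eq:w} gives
\[
U_{xx}(v-\sigma^\star)=Y\bigl(\nu-\nd(Y)\bigr)\in\operatorname{Im}Q.
\]
Since $\sigma^\star\in\operatorname{Im}P$, it follows that
$|v|^2-|\sigma^\star|^2=|v-\sigma^\star|^2$. By \eqref{eq:dual}, every
$\mathcal Z^\nu$ in Definition~\ref{def:dual} has nonnegative drift, so it is a
local submartingale. If $Y$ is the solution of \eqref{eq:Y} from Step~1, then
$\nu=\nd(Y)$ is a dual control, being bounded by $\ell$, and $v=\sigma^\star$.
Then $-\tF(\cdot,Y,\hat u)$ is the drift of the It\^o process $\tU(\cdot,Y)$.
Hence it is locally integrable, and $\mathcal Z^\nu$ is a local martingale.
This proves~(3).

\step{Step 4. The Fenchel equalities.}
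The first equality is the definition of $Y^\star$. For the second, let
$u^\star=U(t,X^\star_t)$. The convex function
$u\mapsto F(c^\star,u)+\alpha^\star u$ has zero derivative at $u^\star$, so
$\widehat F(c^\star,\alpha^\star)=F(c^\star,u^\star)+\alpha^\star u^\star$.
Since $c^\star$ maximizes $F(c,u^\star)-Dc$, we have, for every $c>0$,
\[
\widehat F(c,\alpha^\star)-Dc
\le F(c,u^\star)+\alpha^\star u^\star-Dc
\le F(c^\star,u^\star)+\alpha^\star u^\star-Dc^\star
=\widehat F(c^\star,\alpha^\star)-Dc^\star.
\]
Thus $c^\star$ attains the supremum defining $G(t,D,\alpha^\star)$, which
proves~(4).
\end{proof}

\end{document}
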